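\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titleformat{\section}[block]{\centering\Large}{\thesection}{1em}{}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Periodic Inscription of Cyclic Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a relation among the signed areas of four periodic curves in $\C$ forces them to inscribe a quadrilateral $Q$ if and only if $Q$ is cyclic. The curves are only assumed to be continuous embeddings with no common point; they may have positive measure and unrelated periods. Rectifiable curves with a common period inscribe $Q$ at least twice per period, which is optimal. We also show that almost every trapezoid is missed by some pair of disjoint periodic curves, answering a question of Naseri Sadr.
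\end{abstract}

\section{Introduction}

A \emph{periodic curve} of period $T>0$ is a continuous injection $\gamma\colon\R\to\C$ with
\[
\gamma(t+1)=\gamma(t)+iT
\]
for all $t$. We use the same letter for its image. Such a curve lies in a strip $|x|<N$, and its complement has a left component $U^-$ and a right component $U^+$. With $B=[-N,N]\times[0,T]$, put
\[
A^-(\gamma)=-N+\frac{\operatorname{area}(U^-\cap B)}{T},\qquad
A^+(\gamma)=N-\frac{\operatorname{area}(U^+\cap B)}{T},\qquad
\cA(\gamma)=[A^-(\gamma),A^+(\gamma)].
\]
These do not depend on $N$. If $\gamma$ has measure zero, then $\cA(\gamma)$ is a single number $A(\gamma)$. For a smooth curve, $A(\gamma)=\frac1T\int x\,dy$, where the integral is taken over one period.

A \emph{quadrilateral} is an ordered quadruple $Q=(q_1,q_2,q_3,q_4)$ of distinct points of $\C$, not all on one line. It is \emph{cyclic} if the points lie on a circle. Up to a common factor, there is exactly one nonzero $c\in\R^4$ with
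\[
\sum_k c_k=0,\qquad \sum_k c_kq_k=0.
\]
We call the $c_k$ the \emph{weights} of $Q$.

\begin{defi}
An inscription of $Q$ in a quadruple of periodic curves $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$ consists of points $p_k=a+bq_k\in\gamma_k$ with $a,b\in\C$ and $b\neq0$. The quadruple satisfies the area relation for $Q$ if
\begin{equation}\label{area}
c_1\alpha_1+c_2\alpha_2+c_3\alpha_3+c_4\alpha_4=0\quad\text{for some }\alpha_k\in\cA(\gamma_k).
\end{equation}
\end{defi}

A square has weights $(1,-1,1,-1)$. For polygonal curves with a common period, \cite[Conjecture 5.6]{Tao} asserts that \eqref{area} then yields an inscribed square or a point common to all four curves. Hugelmeyer \cite{Hug} settled the case of two disjoint curves, each used twice, and Naseri Sadr \cite{NS1} extended that result to isosceles trapezoids. The conjecture itself was proved by Naseri Sadr \cite{NS2} and by Valerio \cite{Val}. The theorem of \cite{NS2} is the more general one. It covers every isosceles trapezoid, with weights $(t,-t,1-t,t-1)$, for curves of period $1$ and measure zero. We find the exact class of quadrilaterals for which such a theorem holds, and we remove both restrictions on the curves.

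\begin{thm}\label{main}
The following are equivalent for a quadrilateral $Q$.
\begin{enumerate}
\item $Q$ is cyclic.
\item Every quadruple of periodic curves, of arbitrary periods, that satisfies \eqref{area} and has $\gamma_1\cap\gamma_2\cap\gamma_3\cap\gamma_4=\emptyset$ admits an inscription of $Q$.
\end{enumerate}
\end{thm}

Both implications can be sharpened. A second inscription is obtained in \cite{NS2} for smooth curves under a transversality assumption. We need neither smoothness nor transversality.

\begin{thm}\label{count}
Let $Q$ be cyclic. Four rectifiable curves of period $1$ that satisfy \eqref{area} and have no common point admit at least two inscriptions of $Q$ modulo translation by $i\Z$. For every cyclic $Q$, some such quadruple admits exactly two.
\end{thm}

By a \emph{trigonometric graph} we mean a curve $x=f(y)$, where $f$ is a real trigonometric polynomial. These curves have period $2\pi$, which a dilation changes to $1$.

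\begin{thm}\label{converse}
Suppose $Q$ is not cyclic.
\begin{enumerate}
\item For every $\alpha\in\R^4$ there are four trigonometric graphs with $A(\gamma_k)=\alpha_k$, with no common point, and with no inscription of $Q$.
\item There are four trigonometric graphs that satisfy \eqref{area}, have no common point, and inscribe neither $Q$ nor its mirror image. If the numbers $|c_k|$ are distinct, we can exclude all reorderings of the vertices as well.
\end{enumerate}
\end{thm}

Thus no condition on the areas forces an inscription of a non-cyclic quadrilateral. The same method applies to pairs of curves. Naseri Sadr asked in \cite[Question 1.1]{NS1} whether every trapezoid can be inscribed in every pair of disjoint periodic curves, with one base on each curve. The answer is no.

\begin{thm}\label{pairs}
\leavevmode
\begin{enumerate}
\item A quadrilateral $Q$ has an inscription in $(\gamma,\gamma,\gamma',\gamma')$ for all disjoint periodic curves $\gamma,\gamma'$ if and only if it is an isosceles trapezoid (possibly a rectangle) with bases $q_1q_2$ and $q_3q_4$.
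\item For almost every similarity type of trapezoid, there are two disjoint trigonometric graphs whose union contains the vertices of no trapezoid of that type, in any order or orientation.
\end{enumerate}
\end{thm}

\begin{rem}
We do not know whether rectifiability is needed for the second inscription in Theorem \ref{count}. Four collinear points, which our definition of a quadrilateral excludes, are treated in Proposition \ref{collinear} for curves with a common period.
\end{rem}

Our starting point is that the similar copies of a cyclic quadrilateral form a Lagrangian subspace of $\C^4$. This fact underlies the conserved integrals of Karasev \cite{Kar} and Tao \cite[Section 3]{Tao}, and the theorem of Greene and Lobb on smooth Jordan curves \cite{GL}. The interpretation of the area relation as an exactness condition comes from \cite{NS2}. In place of Floer homology we use the generating functions of Laudenbach and Sikorav \cite{LS,Sik}, which turn inscriptions into critical points of one explicit function. The use of rectifiability to control critical values under approximation follows Greene and Lobb \cite{GL2} and Asano and Ike \cite{AI}. Unrelated periods are handled by a closing argument. When $Q$ is not cyclic the integral is not conserved, and we use the defect to destroy all inscriptions in a perturbation of four vertical lines.

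Section \ref{sec:setting} contains the linear algebra, and Section \ref{sec:gf} recalls what we need about generating functions. We produce inscriptions in Section \ref{sec:crit} and construct curves without inscriptions in Section \ref{sec:pert}. The four theorems are deduced in Section \ref{sec:main}.

\section{Symplectic Setting}\label{sec:setting}

Fix a quadrilateral $Q$ with weights $c$, and let
\[
V=\{(a+bq_k)_k: a,b\in\C\}\subset\C^4,\qquad H=\Big\{x\in\R^4:\sum c_kx_k=0\Big\}.
\]
A \emph{solution} for $(\gamma_1,\dots,\gamma_4)$ is a point of $V\cap(\gamma_1\times\dots\times\gamma_4)$. It is an inscription if $b\ne0$ and a common point of the curves if $b=0$. Since $V$ is a vector space, translating the $k$th curve by $a_0+b_0q_k$ for each $k$ does not affect the existence of solutions.

The map $(r,b)\mapsto(r+\Re(bq_k))_k$ from $\R\times\C$ to $H$ is injective because the $q_k$ are not collinear, so it is an isomorphism. In particular, there is a constant $C_Q$ with
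\begin{equation}\label{bound}
|b|\le C_Q\max_k|\Re(a+bq_k)|.
\end{equation}
Hence solutions for curves in a fixed vertical strip have uniformly bounded diameter.

Define
\[
\kappa=\sum c_k|q_k|^2,\qquad \mu=\sum c_kq_k^2.
\]
From $2\Re z\Im w=\Im(zw+\bar zw)$ and the definition of the weights, we get
\begin{equation}\label{bilinear}
\sum c_k\Re(a+bq_k)\Im(a'+b'q_k)=\frac12\Im(\mu bb')+\frac\kappa2\Im(\bar bb').
\end{equation}
Consequently, the one form $\lambda=\sum c_kx_k\,dy_k$ on $\C^4$ satisfies
\begin{equation}\label{liouville}
\lambda|_V=\frac14\,d\Im(\mu b^2)+\frac\kappa2\Im(\bar b\,db).
\end{equation}

\begin{lem}\label{kappa}
At most one weight vanishes. The quadrilateral $Q$ is cyclic if and only if $\kappa=0$, and in that case $\mu$ and all the weights are nonzero.
\end{lem}

\begin{proof}
If two weights vanished, the other two vertices would coincide. Next, $\kappa=0$ means $(|q_k|^2)_k\in H$. This says that the four vertices satisfy an equation $|q|^2=r+\Re(bq)$, that is, they lie on a circle. No three of them are then collinear, so no weight vanishes. If also $\mu=0$, then by \eqref{bilinear} the nondegenerate form $\sum c_kx_ky_k$ on $\R^4$ would vanish on $H\times H$. This is impossible since $\dim H=3$.
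\end{proof}

So for cyclic $Q$ the form $d\lambda$ is symplectic and $V$ is Lagrangian. We use this in the following form.

\begin{lem}\label{criterion}
Let $Q$ be cyclic. Let $s\in\R$, $b\in\C$, $x\in\R^4$, and put $y_k=s+\Im(bq_k)$. If
\[
\sum c_kx_k=0\quad\text{and}\quad 2\sum c_kx_kq_k=\mu b,
\]
then there is an $a$ with $\Im a=s$ such that $x_k+iy_k=a+bq_k$ for all $k$.
\end{lem}

\begin{proof}
The first equation gives $x_k=r+\Re(b'q_k)$ for some $r$ and $b'$. Then $2\sum c_kx_kq_k=\mu b'+\kappa\overline{b'}=\mu b'$, so $b'=b$. Take $a=r+is$.
\end{proof}

\section{Generating Functions}\label{sec:gf}

Let $M$ be a closed connected manifold. A smooth function $W(s,\zeta)$ on $M\times\R^n$ is \emph{quadratic at infinity} if $\partial_\zeta(W-P)$ is bounded for some nondegenerate quadratic form $P(\zeta)$. (A cutoff at large $|\zeta|$ makes $W-P$ compactly supported, without changing the set $\{\partial_\zeta W=0\}$ or the function near it.) Minimax over the point class and the fundamental class in $H_*(M;\mathbb F_2)$ gives two numbers $\ell_-(W)$ and $\ell_+(W)$. When $M$ is a point they coincide, and we write $\ell(W)$. We use the following standard properties; see \cite[Section 2]{Vit}.
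\begin{enumerate}
\item[(a)] Both $\ell_-(W)$ and $\ell_+(W)$ are critical values. In particular, $W$ has a critical point.
\item[(b)] For $h\in C^\infty(M)$ we have $\min h\le\ell_\pm(W+h)-\ell_\pm(W)\le\max h$.
\item[(c)] For every $s\in M$ we have $\ell_-(W)\le\ell(W(s,\cdot))\le\ell_+(W)$.
\end{enumerate}
The first inequality in (c) holds because a cycle in one fiber competes in the minimax defining $\ell_-$. The second follows from the first and the duality $\ell_+(W)=-\ell_-(-W)$.

\begin{lem}\label{gap}
Let $W$ be quadratic at infinity over $M=\R/\Z$, let $I\subset M$ be a closed interval of length $\frac12$, and let $\delta>0$. Suppose that $|\partial_sW|>\delta$ wherever $s\in I$ and $\partial_\zeta W=0$. Then $\ell_+(W)-\ell_-(W)\ge\delta/4$.
\end{lem}

\begin{proof}
Choose $h$ supported in $I$ with $|h'|\le\delta$ and $h(s_0)=\delta/8$ at the midpoint $s_0$. For $|\tau|\le1$, the critical points of $W+\tau h$ lie over the complement of $I$, so its critical values are those of $W$. This set has empty interior by Sard's theorem. By (a) and (b), $\ell_\pm(W+\tau h)$ is therefore independent of $\tau$. Now (c) gives
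\[
\ell_+(W)=\ell_+(W+h)\ge\ell(W(s_0,\cdot))+\frac\delta8,\qquad
\ell_-(W)=\ell_-(W-h)\le\ell(W(s_0,\cdot))-\frac\delta8.\qedhere
\]
\end{proof}

Sikorav's theorem \cite{Sik} states the following. If a Lagrangian submanifold of $T^*M$ is Hamiltonian isotopic to the zero section, then there is a smooth function $S(y,\xi)$ on some $M\times\R^n$, equal to a nondegenerate quadratic form in $\xi$ outside a compact set, such that $0$ is a regular value of $\partial_\xi S$ and $(y,\xi)\mapsto(y,\partial_yS)$ maps $\{\partial_\xi S=0\}$ diffeomorphically onto the Lagrangian.

\begin{lem}\label{gf}
Let $\gamma$ be a smoothly embedded curve of period $1$ with $A(\gamma)=\alpha$. There is a function $S$ on $\R/\Z\times\R^n$, equal to a nondegenerate quadratic form in $\xi$ outside a compact set, such that
\[
(y,\xi)\mapsto\alpha+\partial_yS(y,\xi)+iy
\]
identifies $\{\partial_\xi S=0\}$ with $\gamma/i\Z$. Under this identification, $dS=(x-\alpha)\,dy$ along the curve.
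\end{lem}

\begin{proof}
The quotient of $\gamma-\alpha$ is an essential embedded circle in $\C/i\Z=T^*(\R/\Z)$, so it is smoothly isotopic to the zero section. Translate each curve of the isotopy horizontally so that $\int x\,dy=0$ on it. The endpoints are unchanged, and the new isotopy is exact, so it is induced by a Hamiltonian isotopy. Now apply Sikorav's theorem.
\end{proof}

\section{Periodic Curves and Critical Points}\label{sec:crit}

In this section $Q$ is cyclic. First let $\gamma_1,\dots,\gamma_4$ be smooth of period $1$, and suppose the numbers $\alpha_k=A(\gamma_k)$ satisfy \eqref{area}. Let $S_k$ be given by Lemma \ref{gf}, with quadratic form $P_k$. For $s\in\R/\Z$ and $\zeta=(b,\xi_1,\dots,\xi_4)$ with $b\in\C$, define
\begin{equation}\label{W}
W(s,\zeta)=\sum_kc_k\Big(S_k\big(s+\Im(bq_k),\xi_k\big)+\alpha_k\Im(bq_k)\Big)-\frac14\Im(\mu b^2).
\end{equation}
Write $y_k=s+\Im(bq_k)$ and $x_k=\alpha_k+\partial_yS_k(y_k,\xi_k)$.

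\begin{lem}\label{smooth}
The function $W$ is quadratic at infinity. Wherever $\partial_\zeta W=0$, we have
\begin{equation}\label{fiber}
x_k+iy_k\in\gamma_k,\qquad 2\sum c_kx_kq_k=\mu b,\qquad \partial_sW=\sum c_kx_k.
\end{equation}
Every critical point of $W$ gives a solution, and so a solution exists.
\end{lem}

\begin{proof}
By Lemma \ref{kappa}, the form $P=\sum c_kP_k(\xi_k)-\frac14\Im(\mu b^2)$ is nondegenerate. The derivative of $W-P$ is bounded because each $S_k-P_k$ has compact support. Since $c_k\neq0$, the equation $\partial_{\xi_k}W=0$ gives $x_k+iy_k\in\gamma_k$. The derivative of $W$ with respect to $b$ in the direction $\beta\in\C$ is
\[
\Im\Big(\beta\Big(\sum c_kx_kq_k-\frac{\mu b}2\Big)\Big),
\]
which gives the second condition. Finally, $\partial_sW=\sum c_k(x_k-\alpha_k)=\sum c_kx_k$ by \eqref{area}. The last assertion follows from Lemma \ref{criterion} and property (a).
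\end{proof}

To pass to continuous curves, we approximate with prescribed area.

\begin{lem}\label{approx}
Let $\gamma$ have period $1$ and let $\alpha\in\cA(\gamma)$. There are smoothly embedded curves $\gamma^n$ of period $1$ with $A(\gamma^n)=\alpha$ and $\sup_{z\in\gamma^n}\operatorname{dist}(z,\gamma)\to0$. If $\gamma$ is rectifiable, they can be chosen to have bounded length per period and to converge uniformly to an injective parametrization of $\gamma$.
\end{lem}

\begin{proof}
The map $z\mapsto e^{2\pi z}$ identifies $\gamma/i\Z$ with a Jordan curve $J$ separating $0$ from $\infty$. Let $\phi_\pm$ be Riemann maps from the unit disk onto the two sides of $J$, with $\phi_-(0)=0$ and $\phi_+(0)=\infty$. The smooth essential circles $\sigma_\pm=\phi_\pm(\{|w|=r\})$ bound an annulus that shrinks to $J$ as $r\to1$. Viewing them as periodic curves and comparing regions, we have
\[
A(\sigma_-)\le A^-(\gamma)\le\alpha\le A^+(\gamma)\le A(\sigma_+).
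\]
Foliate the annulus by smooth circles. By the intermediate value theorem, one of them has $A=\alpha$.

If $\gamma$ is rectifiable, it has measure zero, so $A(\sigma_-)\to A^-(\gamma)=\alpha$. The map $\phi_-$ extends to a homeomorphism of the closed disk onto the closure of its image, and $\phi_-'$ belongs to the Hardy space $H^1$ \cite[Theorems 2.6 and 6.8]{Pom}. So the curves $\sigma_-$ converge uniformly and have bounded length. Translate them horizontally to have $A=\alpha$.
\end{proof}

\begin{prop}\label{common}
Four curves of period $1$ that satisfy \eqref{area} have a solution. If they are rectifiable, they have at least two solutions modulo translation by $i\Z$.
\end{prop}

\begin{proof}
Take $\alpha_k$ as in \eqref{area} and curves $\gamma_k^n$ as in Lemma \ref{approx}. By Lemma \ref{smooth}, each quadruple $(\gamma_k^n)_k$ has a solution, which we translate so that $\Im a\in[0,1]$. These solutions are bounded by \eqref{bound}, and any limit point is a solution for $(\gamma_k)_k$.

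Now suppose the curves are rectifiable and that $p=(a_*+b_*q_k)_k$ is the only solution up to translation. Use the second approximation in Lemma \ref{approx}, and let $W_n$ be the function \eqref{W} for $(\gamma_k^n)_k$. Choose a closed interval $I\subset\R/\Z$ of length $\frac12$ that misses $\Im a_*$.

We claim that the hypothesis of Lemma \ref{gap} holds for all large $n$ with a single $\delta>0$. Otherwise a subsequence has points with $s\in I$, $\partial_\zeta W_n=0$ and $\partial_sW_n\to0$. By \eqref{fiber}, the corresponding $x_k$ and $b$ are bounded. In the limit, Lemma \ref{criterion} gives a solution with $\Im a\in I$, a contradiction. Hence
\begin{equation}\label{lower}
\ell_+(W_n)-\ell_-(W_n)\ge\delta/4\quad\text{for all large }n.
\end{equation}

Take critical points with values $\ell_\pm(W_n)$, and let $p^{n,\pm}$ be the corresponding solutions. By the uniqueness of $p$, we can translate them so that $p^{n,\pm}\to p$. Their parameters $b$ then tend to $b_*$. By \eqref{W} and Lemma \ref{gf},
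\[
\ell_+(W_n)-\ell_-(W_n)=\sum_kc_k\int_{\sigma_k^n}(x-\alpha_k)\,dy+o(1),
\]
where $\sigma^n_k$ is the arc of $\gamma_k^n$ from $p_k^{n,-}$ to $p_k^{n,+}$. Since $\gamma_k^n$ converges uniformly to a proper injective map, these arcs shrink to $p_k$, and their lengths are bounded. Therefore $\int_{\sigma^n_k}(x-\Re p_k)\,dy\to0$ and $\int_{\sigma^n_k}dy\to0$. This contradicts \eqref{lower}.
\end{proof}

By dilation, Proposition \ref{common} holds for any common period. We now remove the assumption that there is one.

\begin{prop}\label{periods}
Four periodic curves of arbitrary periods $T_1,\dots,T_4$ that satisfy \eqref{area} have a solution.
\end{prop}

\begin{proof}
Let the curves lie in $|x|<N$, take $\alpha_k$ as in \eqref{area}, and let $0<\eps<\frac12$. By Dirichlet's approximation theorem there are $R>1/\eps$ and positive integers $m_k$ with $m_kT_k=R+e_k$ and $|e_k|<\eps$. Let $\psi_k$ be the increasing homeomorphism of $\R$ that is the identity on $[0,R-1]$, maps $[-1-e_k,0]$ linearly onto $[-1,0]$, and satisfies $\psi_k(y+R+e_k)=\psi_k(y)+R$. Let $\chi$ be the $R$-periodic function equal to $2\sin^2\pi y$ on $[-1,0]$ and to $0$ on $[0,R-1]$. For $\tau_k\in\R$, put
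\[
\Psi_k(x+iy)=x+\tau_k\chi(\psi_k(y))+i\psi_k(y).
\]
Then $\gamma_k'=\Psi_k(\gamma_k)$ is a periodic curve of period $R$.

By Fubini's theorem, $A^\pm(\gamma_k)$ is the mean of a $T_k$-periodic function $w^\pm(y)$ with $|w^\pm|\le N$, determined by the horizontal slices of $U^\pm$. When $\tau_k=0$, we have
\[
R\,A^\pm(\gamma_k')=\int_{-1-e_k}^{R-1}w^\pm\psi_k'\,dy,
\]
which differs from $(R+e_k)A^\pm(\gamma_k)$ by at most $N|e_k|$. So $|A^\pm(\gamma_k')-A^\pm(\gamma_k)|\le2N\eps/R$. A nonzero $\tau_k$ adds $\tau_k/R$ to both $A^\pm(\gamma'_k)$. We can thus choose $|\tau_k|\le2N\eps$ with $\alpha_k\in\cA(\gamma_k')$.

By Proposition \ref{common}, the curves $\gamma_k'$ have a solution. By \eqref{bound}, its diameter is at most a constant $L$ independent of $\eps$. After translation by a multiple of $iR$, its four points lie either all in $0\le y\le R-1$ or all in $|y|\le L+1$. In the first case it is a solution for the original curves. Suppose the second case occurs for all $\eps$. For small $\eps$, the maps $\Psi_k^{-1}$ move the points of $|y|\le L+1$ by $O(\eps)$. Hence a limit point of these solutions as $\eps\to0$ is a solution for the original curves.
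\end{proof}

\section{Vertical Lines and Their Perturbations}\label{sec:pert}

In this section $Q$ is not cyclic, so $\kappa\ne0$. A \emph{$j$th harmonic} is a real linear combination of $\cos jy$ and $\sin jy$. First harmonics $u_1,\dots,u_4$ with $\sum c_ku_k=0$ can be written uniquely as
\begin{equation}\label{harm}
u_k(y)=r(y)+\Re(\beta(y)q_k),\qquad\beta(y)=\beta_1\cos y+\beta_2\sin y,
\end{equation}
with $r$ real and $\beta_1,\beta_2\in\C$. We have
\begin{equation}\label{betas}
\beta\beta'=\beta_1\beta_2\cos2y+\tfrac12(\beta_2^2-\beta_1^2)\sin2y,\qquad
\Im(\overline{\beta'}\beta)=\Im(\bar\beta_2\beta_1).
\end{equation}

\begin{lem}\label{second}
Suppose that $\beta_1,\beta_2$ are linearly independent over $\R$, and that $v_1,\dots,v_4$ are second harmonics with
\begin{equation}\label{cancel}
\sum c_kv_k=-\tfrac12\Im(\mu\beta\beta').
\end{equation}
Then for all small $\eps>0$ the graphs $x=\eps u_k(y)+\eps^2v_k(y)$ have no solution.
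\end{lem}

\begin{proof}
Suppose $(a+bq_k)_k$ is a solution, and let $s=\Im a$. Then
\[
\Re(a+bq_k)=\eps u_k\big(s+\Im(bq_k)\big)+\eps^2v_k\big(s+\Im(bq_k)\big).
\]
The following estimates are uniform in $s$. By \eqref{bound} we have $b=O(\eps)$, so the right side is $\eps u_k(s)+O(\eps^2)$. Applying \eqref{bound} to $(a-\eps r(s),b-\eps\beta(s))$ gives $b=\eps\beta(s)+O(\eps^2)$. Now multiply the $k$th equation by $c_k$, add, and expand at $s$. Using \eqref{bilinear}, \eqref{betas} and \eqref{cancel}, we obtain
\[
0=\eps^2\sum c_k\Big(u_k'(s)\Im(\beta(s)q_k)+v_k(s)\Big)+O(\eps^3)
=\frac{\kappa\eps^2}2\Im(\bar\beta_2\beta_1)+O(\eps^3).
\]
This is impossible for small $\eps$.
\end{proof}

For pairs of curves we need the trapezoids
\begin{equation}\label{trap}
Q=\big(-il,\ il,\ 1+i(d+m),\ 1+i(d-m)\big),\qquad l,m>0,\quad d\in\R.
\end{equation}
Here $c=(\frac1l,-\frac1l,\frac1m,-\frac1m)$, $\kappa=4d$ and $\mu=4i(1+id)$. The trapezoid is isosceles exactly when $d=0$.

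\begin{lem}\label{model}
Let $Q$ be as in \eqref{trap} with $d\neq0$, and let $\varphi,\psi\in(0,\frac\pi2)$ satisfy $l\cot\varphi\neq m\cot\psi$. There is a $v\in\R$ such that, with
\[
f(y)=\frac{\eps l}{\sin\varphi}\cos y+\eps^2v\cos2y,\qquad
g(y)=\frac{\eps m}{\sin\psi}\cos y-\eps^2v\cos2y,
\]
the graphs of $f(y-\varphi)$, $f(y+\varphi)$, $g(y+\psi)$, $g(y-\psi)$ have no solution for small $\eps>0$.
\end{lem}

\begin{proof}
The terms of order $\eps$ have the form \eqref{harm} with
\[
r=l\cot\varphi\cos y,\qquad\beta_1=m\cot\psi-l\cot\varphi,\qquad\beta_2=d+i.
\]
So $\beta_1,\beta_2$ are independent. The number $\mu\beta_1\beta_2=-4(1+d^2)\beta_1$ is real, so by \eqref{betas} the right side of \eqref{cancel} is a multiple of $\sin2y$. The left side is
\[
2v\Big(\frac{\sin2\varphi}l+\frac{\sin2\psi}m\Big)\sin2y.
\]
The bracket is positive, so we can solve for $v$ and apply Lemma \ref{second}.
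\end{proof}

For parallelograms we use an obstruction of third order.

\begin{lem}\label{para}
Let $Q=(0,1,1+\rho,\rho)$ with $\Re\rho\ne0$ and $\Im\rho\neq0$. There are disjoint smooth curves $\gamma,\gamma'$ of period $2\pi$ such that $(\gamma,\gamma,\gamma',\gamma')$ has no solution.
\end{lem}

\begin{proof}
Here $c=(1,-1,1,-1)$ and $\kappa=2\Re\rho$. Write $Dh(t)=h(t+1)-h(t)$ and $\Delta h(t)=Dh(t)-Dh(t-1)$. The operator $\Delta$ multiplies $e^{int}$ by $-4\sin^2(n/2)$, so it is invertible on trigonometric polynomials of mean zero. Let $u=\cos t+\cos2t$. For real trigonometric polynomials $X,Y$ to be chosen, put
\[
\zeta=i\eps u+\eps^2X+\eps^3Y,\qquad z(t)=it+\zeta(t)/\rho,\qquad b(t)=Dz(t),
\]
\[
z_+(t)=z(t)+\rho b(t),\qquad z_-(t)=z(t)+\rho b(t-1).
\]
For small $\eps$, the map $z$ traces a graph $\gamma$ that is $C^3$-close to the line $x=0$. The maps $z_\pm$ trace graphs $\gamma_\pm=\{x=g_\pm(y)\}$ within $O(\eps)$ of the line $x=-\Im\rho$ in $C^3$. By construction,
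\begin{equation}\label{family}
\big(z(t)+b(t)q_k\big)_k=\big(z(t),\,z(t+1),\,z_-(t+1),\,z_+(t)\big).
\end{equation}

We arrange that $\gamma_+\cap\gamma_-=\emptyset$. We have $z_+-z_-=\Delta\zeta$, so with $y=\Im z_-(t)$,
\[
(g_+-g_-)(\Im z_+(t))=\eps^2\Delta X+\eps^3\Delta Y-\big(g_-(y+\eps\Delta u)-g_-(y)\big).
\]
Moreover, $g_-'(y)=\Re z_-'/\Im z_-'=\eps\nu u'+O(\eps^2)$, where $\nu=\Re(i/\rho)\neq0$. By Taylor's formula, the right side above is
\[
\eps^2(\Delta X-\nu u'\Delta u)+\eps^3(\Delta Y-Z)+O(\eps^4),
\]
where $Z$ is a trigonometric polynomial that does not depend on $Y$. The function $u'\Delta u$ is odd, so we can choose $X$ with $\Delta X=\nu u'\Delta u$. We then choose $Y$ so that $\Delta Y-Z$ is a constant $K$. Thus $g_+-g_-=K\eps^3+O(\eps^4)$ uniformly. To see that $K\ne0$, integrate \eqref{liouville} over one period of \eqref{family}:
\[
\int_0^{2\pi}(g_--g_+)\,dy=\frac\kappa2\int_0^{2\pi}\Im(\bar bb')\,dt
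=\frac{\kappa\eps^3}{|\rho|^2}\int_0^{2\pi}DX\,Du'\,dt+O(\eps^4).
\]
The last integral equals
\[
-\int_0^{2\pi}u'\Delta X\,dt=-\nu\int_0^{2\pi}(u')^2\Delta u\,dt=2\pi\nu\big(4\sin^2\tfrac12-\sin^21\big)=8\pi\nu\sin^4\tfrac12\ne0.
\]
So $K\ne0$, and $\gamma_+\cap\gamma_-=\emptyset$ for small $\eps$.

Take $\gamma'=\gamma_+$, and suppose $(z(t)+\hat bq_k)_k$ is a solution. Comparing its second and fourth points with \eqref{family}, we see that $\hat b-b(t)$ is a difference of two points of $\gamma$, and $\rho(\hat b-b(t))$ is a difference of two points of $\gamma_+$. All chords of these curves are nearly vertical and $\rho\notin\R$, so $\hat b=b(t)$ when $\eps$ is small. The third point of the solution then lies on $\gamma_-$, and hence not on $\gamma'$. This is a contradiction.
\end{proof}

\section{The Cyclic Inscription Theorem}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{converse}}]
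(1) If $\alpha\notin H$, the lines $x=\alpha_k$ have no solution. Otherwise write $\alpha_k=\Re(a_0+b_0q_k)$. Apply Lemma \ref{second} with $r=0$, $\beta=e^{iy}$, and any second harmonics satisfying \eqref{cancel}. The resulting graphs have $A=0$. Translate the $k$th graph by $a_0+b_0q_k$.

(2) By Lemma \ref{kappa} we may renumber so that $c_1c_2c_3\ne0$. Choose $b_0\in\C$, and write $b_0q_k=\alpha_k+i\theta_k$. If $b_0$ avoids countably many lines, then $\theta_j-\theta_k\notin\frac\pi2\Z$ for $j\ne k$. Put $u_k=F_k\cos(y+\theta_k)$, where
\[
c_1F_1=\sin(\theta_2-\theta_3),\quad c_2F_2=\sin(\theta_3-\theta_1),\quad c_3F_3=\sin(\theta_1-\theta_2),\quad F_4=0.
\]
Then $\sum c_ku_k=0$. If $\beta_1,\beta_2$ in \eqref{harm} were dependent, $\beta$ would vanish at some $y$. All the $u_k(y)$ would then equal $u_4(y)=0$, but $u_1$ and $u_2$ have no common zero. So $\beta_1,\beta_2$ are independent. The functions $\cos2(y+\theta_1)$ and $\cos2(y+\theta_2)$ span the second harmonics, so \eqref{cancel} can be solved with $v_k=G_k\cos2(y+\theta_k)$ for real $G_k$. Apply Lemma \ref{second} and translate the $k$th graph by $b_0q_k$. The curves
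\[
\gamma_k=\{x=\alpha_k+\eps F_k\cos y+\eps^2G_k\cos2y\}
\]
satisfy \eqref{area} and have no solution. Each is invariant under complex conjugation, so they do not inscribe the mirror image of $Q$ either.

Suppose the $|c_k|$ are distinct. Then no nontrivial permutation $\sigma$ takes $c$ to a multiple of itself, so the functional $x\mapsto\sum c_kx_{\sigma(k)}$ does not vanish on $H$. It does vanish on constant vectors. Hence, after excluding finitely many more lines, we can choose $b_0$ with $\sum c_k\alpha_{\sigma(k)}\ne0$ for all such $\sigma$. Any direct or mirror copy $(p_k)_k$ of $Q$ satisfies $\sum c_k\Re p_k=0$. For small $\eps$ it therefore cannot have $p_k\in\gamma_{\sigma(k)}$ for all $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $Q$ is cyclic, Proposition \ref{periods} gives a solution. It is an inscription because the curves have no common point. If $Q$ is not cyclic, Theorem \ref{converse} gives a counterexample.
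\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{count}}]
The lower bound is Proposition \ref{common}. For sharpness, take a non-constant $\alpha\in H$, the lines $x=\alpha_k$ for $k\le3$, and the curve $x=\alpha_4+\sin2\pi y$. The real parts of a solution lie in $H$ and $c_4\neq0$, so they equal $\alpha$. This determines $\Re a$ and $b$, and $b\neq0$. The only remaining condition is $\Im(a+bq_4)\in\frac12\Z$, which leaves two values of $\Im a$ modulo $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{pairs}}]
(1) Two vertical lines show that $q_1q_2$ must be parallel to $q_3q_4$. Exchanging $q_1$ with $q_2$, or $q_3$ with $q_4$, does not change the problem. So after a direct similarity we may assume $Q$ has the form \eqref{trap}. The area relation then holds for every pair of curves, and Theorem \ref{main} gives an inscription when $d=0$.

Let $d\ne0$. If $l=m$, apply Lemma \ref{para} with $\rho=(d-i)/(2l)$. If $l\neq m$, choose $w>0$ so that $\varphi=wl$ and $\psi=wm$ lie in $(0,\frac\pi2)$. The function $t\cot t$ is strictly decreasing there, so Lemma \ref{model} applies. The curves
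\[
\gamma=\{x=f(y)\},\qquad\gamma'=\{x=w+g(y-wd)\}
\]
are disjoint for small $\eps$. Translating the $k$th entry of $(\gamma,\gamma,\gamma',\gamma')$ by $-wq_k$ gives the four graphs of Lemma \ref{model}. Hence there is no inscription.

(2) For almost every trapezoid \eqref{trap}, the numbers $l,m,d$ are linearly independent over $\mathbb Q$. Assume this, so that in particular $l\ne m$ and $d\ne0$. Choose $\varphi,\psi\in(0,\frac\pi2)$ with $l/\sin\varphi=m/\sin\psi$. Then $\varphi\neq\psi$, so Lemma \ref{model} applies, and $g(y)=-f(y+\pi)$. Among the six segments $q_jq_k$, only the two bases are parallel. Fix $\eps$ so small that Lemma \ref{model} holds, and that any two chords of the graphs of $f$ and $g$ make a smaller angle than any non-parallel pair of these segments. Put
\[
\gamma=\{x=f(y)\},\qquad\gamma'=\{x=w+g(y)\}.
\]
Translating the $k$th entry of $(\gamma,\gamma,\gamma',\gamma')$ by $-wq_k$ gives the graphs of
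\[
f(y-wl),\quad f(y+wl),\quad g(y+wd+wm),\quad g(y+wd-wm).
\]
By Kronecker's theorem there is a sequence $w\to\infty$ along which $(wl,wm,wd)\to(\varphi,\psi,0)$ modulo $2\pi$. Along it, these graphs converge uniformly to those of Lemma \ref{model}. By \eqref{bound} and compactness, they eventually have no solution. Fix such a $w$, large enough that $\gamma\cap\gamma'=\emptyset$.

Suppose $\gamma\cup\gamma'$ contains a similar copy of $Q$. By the choice of $\eps$, each curve contains the endpoints of one base. The glide reflection $(x,y)\mapsto(w-x,y+\pi)$ exchanges the two curves, so we may assume that the copy of $q_1q_2$ has its endpoints on $\gamma$. Conjugation preserves each curve, so we may also assume that the similarity is direct. This gives a solution for $(\gamma,\gamma,\gamma',\gamma')$, a contradiction.
\end{proof}

We end with four points on a line. Their weights form a plane, and imposing \eqref{area} for all weights with the same $\alpha$ says that $\alpha_k$ is an affine function of $q_k$.

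\begin{prop}\label{collinear}
Let $q_1,\dots,q_4$ be distinct real numbers, and let $\gamma_1,\dots,\gamma_4$ be curves of period $1$. Suppose there are $a_0,b_0\in\R$ with $a_0+b_0q_k\in\cA(\gamma_k)$ for all $k$. Then there are $a,b\in\C$ with $a+bq_k\in\gamma_k$ for all $k$.
\end{prop}

\begin{proof}
After translating the curves we may assume $a_0=b_0=0$. Let $c_k=\prod_{j\ne k}(q_k-q_j)^{-1}$, so that $\sum c_kq_k^j=0$ for $j=0,1,2$. A vector $x\in\R^4$ is then an affine function of $q$ exactly when $\sum c_kx_k=\sum c_kq_kx_k=0$.

Given $\eps>0$, choose $R>1$ and integers $m_k$ with $|Rq_k-m_k|<\eps$. Choose smooth functions $\eta_k$ with $\eta_k(t)=q_kt$ on $[0,R-1]$, $\eta_k(t+R)=\eta_k(t)+m_k$, and $|\eta_k'-q_k|\le2\eps$. For smooth curves, the function $\sum c_kS_k(s+\eta_k(t),\xi_k)$ is quadratic at infinity over the torus $\R/\Z\times\R/R\Z$. A critical point gives $x\in\R^4$ and $(s,t)\in[0,1]\times[-1,R-1]$ with
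\[
x_k+i(s+\eta_k(t))\in\gamma_k,\qquad\sum c_kx_k=\sum c_k\eta_k'(t)x_k=0.
\]
By Lemma \ref{approx} and compactness, such data exist for continuous curves too. If $t\ge0$ for some $\eps$, these four points have the required form. Otherwise $t\in[-1,0]$ for every $\eps$, and a limit point as $\eps\to0$ has the required form.
\end{proof}

\end{document}
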